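\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\aA}{\mathfrak{a}}
\newcommand{\cC}{\mathfrak{c}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\hH}{\mathfrak{h}}
\newcommand{\kK}{\mathfrak{k}}
\newcommand{\lL}{\mathfrak{l}}
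\newcommand{\mM}{\mathfrak{m}}
\newcommand{\nN}{\mathfrak{n}}
\newcommand{\qQ}{\mathfrak{q}}
\newcommand{\tT}{\mathfrak{t}}
\newcommand{\uU}{\mathfrak{u}}
\newcommand{\zZ}{\mathfrak{z}}
\newcommand{\git}{/\!\!/}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dolbeault}{\overline{\partial}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\eu}{eu}

\title[The moduli scheme of Higgs bundles over an elliptic curve]{The moduli scheme of Higgs bundles over an elliptic curve for real reductive groups}
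\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine, as a scheme, the moduli space of $G$-Higgs bundles over an elliptic curve, for every real reductive group $G$ and every topological type. It is reduced, Cohen--Macaulay and seminormal, and it is obtained by gluing explicit finite quotients of smooth varieties along Cayley transforms. The main tool is a Chevalley restriction theorem for commuting pairs in $\kK\times\mM$, where $\kK\oplus\mM$ is the complexified Cartan decomposition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Franco, Garc\'ia-Prada and Newstead have studied Higgs bundles over an elliptic curve $X$ for classical groups \cite{FGN1}, complex reductive groups \cite{FGN2} and real forms \cite{FGN3}. The main theorem of \cite{FGN3} has three restrictions. The group is a connected real form of a complex semisimple group, the bundles are topologically trivial, and only the reduced subscheme of the moduli space is considered. Here we remove all three.

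We begin with some notation. Let $G$ be a real reductive group, possibly disconnected, with maximal compact subgroup $H$. Put $K=H^\CC$ and write $\gG=\kK\oplus\mM$ for the \emph{complexified} Cartan decomposition, with involution $\theta$. Since $\Omega^1_X$ is trivial, a $G$-Higgs bundle on $X$ consists of a principal $K$-bundle $E$ and a section $\Phi$ of $E(\mM)$. Semistability depends on a central parameter $\alpha$, which plays the role of the slope and vanishes if $G$ is semisimple. We write $\Mm_X(G)$ for the moduli scheme of semistable $G$-Higgs bundles of \emph{all} topological types.

Polystable $K$-bundles are given by pairs $\rho=(a,b)$, conjugate into $H$, with commutator $\exp(2\pi i\alpha)$. Take a $\theta$-stable Cartan subalgebra $\cC=\tT\oplus\aA$ of the centralizer $\gG^\rho$. Twisting $\rho$ by the flat unitary bundles for the torus $\exp\tT$ produces a torsor $A$ under an abelian variety. We call $\delta=(A,\cC)$ a \emph{Cartan datum}. Its stabilizer in $K$ acts on $\Xi_\delta=A\times\aA$ through a finite group $W_\delta$. Let $\Upsilon$ be the set of conjugacy classes of Cartan data. Our main result reads as follows; the precise definitions are in Section \ref{sc moduli}.

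\begin{theorem}[{\bf Theorem \ref{tm main}}]\label{tm intro}
Let $X$ be an elliptic curve and let $G$ be any real reductive group.
\begin{enumerate}
\item The scheme $\Mm_X(G)$ is reduced, Cohen--Macaulay and seminormal.
\item The set $\Upsilon$ is finite, and $\coprod_{\delta\in\Upsilon}\Xi_\delta/W_\delta$ is the normalization of $\Mm_X(G)$.
\item There is an isomorphism of ringed spaces
\[
\Mm_X(G)\;\cong\;\Big(\coprod_{\delta\in\Upsilon}\Xi_\delta/W_\delta\Big)\Big/\sim,
\]
where $\sim$ is generated by gluing each datum to its Cayley transforms along their common divisors.
\end{enumerate}
\end{theorem}

In general $\Mm_X(G)$ is not Gorenstein, and its irreducible components are not normal. Both phenomena occur for $\SL(3,\RR)$. The same group shows that the formula $\Mm^{\rm red}_X(G)\cong\Xi_G/W$ of \cite{FGN3} needs a correction, because the classifying map from $\Xi_G/W$ can fail to be injective (Remark \ref{rm SL3}). In the topologically trivial case our varieties $\Xi_\delta$ are the pieces found in \cite{FGN3}, but the groups $W_\delta$ can be larger than those used there.

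\

The moduli spaces of bundles over $X$ were found by Atiyah \cite{At} for vector bundles, and by Laszlo \cite{La} and Friedman, Morgan and Witten \cite{FM,FMW} for principal bundles. For a connected complex group, the normalization of the Higgs moduli space was computed by Thaddeus \cite{Th} in degree zero and in \cite{FGN2} in any degree. In that case the scheme structure is governed by the invariant functions on the commuting scheme of a reductive Lie algebra. The reducedness of this ring was a long-standing problem, which Li, Nadler and Yun \cite{LNY} solved by means of Langlands duality for affine Hecke categories. More recently, Sempliner and Yang \cite{SY} have shown that the commuting scheme itself is normal and Cohen--Macaulay. We therefore claim no novelty for complex groups.

For real groups the relevant scheme is
\[
\Cc(\gG)=\{(y,z)\in\kK\times\mM \,:\, [y,z]=0\}.
\]
It differs from the commuting scheme in $\mM\times\mM$ studied in \cite{PY,NP}. The conclusion of \cite{SY} is false for it: for $\SL(2,\RR)$ it is a plane and a line meeting at a point. Nevertheless, we show that its invariant functions are exactly the invariant families of polynomials on the $\theta$-stable Cartan subalgebras which agree across Cayley transforms (Corollary \ref{co Chevalley}). In fact we compute all of its invariant Koszul homology (Theorem \ref{tm Koszul}), since the stronger statement can be proved by induction. The key step is a vanishing of local cohomology along the nilpotent cone, modelled on the weight argument of Teleman \cite[Sections 2 and 7]{Te}. The proof does not use \cite{LNY} or \cite{SY}.

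The paper is organized in this way. Section \ref{sc preliminaries} collects what we need on symmetric pairs, bundles and seminormality. Section \ref{sc Chevalley} contains the restriction theorem. In Section \ref{sc Higgs} we show that $\Mm_X(G)$ is locally modelled on quotients of the schemes $\Cc(\gG^\rho)$, prove Theorem \ref{tm intro}, and give examples.

All schemes are over $\CC$, and ``point'' means closed point.

\section{Preliminaries}\label{sc preliminaries}

\subsection{Lie groups and Lie algebras}

\subsubsection{Symmetric pairs}

A \emph{symmetric pair} $(\gG,K)$ consists of a complex reductive Lie algebra $\gG=\kK\oplus\mM$, split into the eigenspaces of an involution $\theta$, and a complex reductive group $K$ with Lie algebra $\kK$. The group acts on $\gG$ by automorphisms that commute with $\theta$, and this action has differential $\ad$ and extends the adjoint action on $\kK$. We allow $K$ to be disconnected and write $K^\circ$ for its identity component. Centralizers are denoted by $\gG^s$, $K_s$, and so on. If $s\in\mM$ is semisimple, then $(\gG^s,K_s)$ is a symmetric pair.

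We use the following results of Kostant and Rallis \cite{KR}.
\begin{itemize}
\item The closed orbits in $\mM$ are the orbits of the semisimple elements.
\item The maximal abelian subspaces of $\mM$ consisting of semisimple elements are conjugate under $K^\circ$, and each is finite over $\mM\git K$.
\item If $\gG$ is semisimple, the fibre $\Nn$ of $\mM\to\mM\git K$ through $0$ consists of the nilpotent elements and has finitely many orbits. Each non-zero $e\in\Nn$ lies in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\kK$.
\end{itemize}

\subsubsection{Cartan subalgebras and Cayley transforms}

Cartan subalgebras are always assumed to be $\theta$-stable, and are written $\cC=\tT\oplus\aA$ with $\tT\subset\kK$ and $\aA\subset\mM$. We denote by $T\subset K$ the torus with Lie algebra $\tT$, and by $W_\cC$ the finite group $N_K(\cC)/Z_K(\cC)$. One says that $\cC$ is \emph{maximally compact} if $T$ is a maximal torus of $K$.

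A root is \emph{real} if it vanishes on $\tT$, \emph{imaginary} if it vanishes on $\aA$, and \emph{complex} in the remaining cases. An imaginary root is \emph{compact} or \emph{non-compact} according as its root space lies in $\kK$ or in $\mM$. Let
\[
\pi_\cC\in\CC[\tT]
\]
be the product of the non-compact imaginary roots, taking one from each pair $\pm\beta$. It is defined up to sign. For a non-compact imaginary root $\beta$, with root vectors $x_{\pm\beta}$, the \emph{Cayley transform} of $\cC$ is the Cartan subalgebra $\cC_\beta=\tT_\beta\oplus\aA_\beta$ given by
\[
\tT_\beta=\tT\cap\ker\beta,\qquad \aA_\beta=\aA\oplus\CC(x_\beta+x_{-\beta}).
\]
Different root vectors give $T$-conjugate subalgebras, and $\cC\cap\cC_\beta=\ker\beta$.

\begin{lemma}[{\cite{Su}, \cite{Ma}, \cite[VI.6--7]{Kn}}]\label{lm Cartan}
There are finitely many $K^\circ$-conjugacy classes of Cartan subalgebras. The maximally compact ones form a single class, and every Cartan subalgebra is obtained from a maximally compact one by a sequence of Cayley transforms.
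\end{lemma}

\subsection{Semistability of $G$-Higgs bundles}\label{sc semistability}

A \emph{real reductive group} is a Lie group $G$ with finitely many components, equipped with a maximal compact subgroup $H$, a Cartan involution and an invariant form $\langle\, ,\rangle$ as in \cite[VII.2]{Kn}. We do not require $\Ad(G)$ to consist of inner automorphisms. Complexifying $\Lie G$ and $H$ gives a symmetric pair $(\gG,K)$. The form is positive definite on $i\hH$, where $\hH=\Lie H$. We fix an $H$-invariant element $\alpha\in i\hH$ which is central in $\gG$.

For $s\in i\hH$, let $P_s$ be the group of those $g\in K$ such that $e^{ts}ge^{-ts}$ stays bounded as $t\to+\infty$. Let $\mM^-_s\subset\mM$ be the sum of the eigenspaces of $s$ with eigenvalue $\leq0$. If $\sigma$ is a reduction of a $K$-bundle $E$ to $P_s$, let $\deg(E)(\sigma,s)$ be the degree of $E_\sigma$ with respect to the character $\langle s,\cdot\rangle$ of $\Lie P_s$. Following \cite{GGM}, $(E,\Phi)$ is \emph{semistable} if
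\begin{equation}\label{eq semistable}
\deg(E)(\sigma,s)\geq\langle\alpha,s\rangle\quad\text{whenever }\Phi\in H^0(X,E_\sigma(\mM_s^-)).
\end{equation}
We call $E$ semistable if $(E,0)$ is.

Every $K$-bundle $E$ has a Harder--Narasimhan type $\mu\in i\hH$, together with a reduction $\sigma$ to $P_{-\mu}$. For every representation $V$, the Harder--Narasimhan filtration of $E(V)$ is induced by $\sigma$, and its quotient of slope $m$ is associated with the $m$-eigenspace of $\mu$. The bundle $E$ is semistable if and only if $\mu=\alpha$. For connected $K$ see \cite[Section 10]{AB1}. In general one pulls $E$ back to a component of the \'etale cover $E/K^\circ\to X$, where the structure group reduces to $K^\circ$, and descends by uniqueness.

A \emph{framing} of $E$ is a trivialization of its fibre at the origin $x_0\in X$. We write $\Ff_X(G)$ for the \emph{representation space}, that is, the fine moduli scheme of framed semistable $G$-Higgs bundles. The moduli space $\Mm_X(G)$ is the good quotient $\Ff_X(G)\git K$; it corepresents the functor of semistable $G$-Higgs bundles \cite{Si,Sc}. The existence of both in our generality is checked in Proposition \ref{pr bundles} and Section \ref{sc stability}. For $G=H$ there is no Higgs field, and we put $M_X(K)=\Mm_X(H)$.

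\subsection{Principal bundles over elliptic curves}

A \emph{unitary pair} is a pair $\rho=(a,b)\in K^2$ which generates a relatively compact subgroup and satisfies $aba^{-1}b^{-1}=\exp(2\pi i\alpha)$. Then $(\gG^\rho,K_\rho)$ is a symmetric pair, and $\gG^\rho$ is reductive in $\gG$. As in \cite[Section 6]{AB1}, $\rho$ is the holonomy of a connection whose curvature is the central constant determined by $\alpha$. This defines a framed semistable bundle $E_\rho$, with Dolbeault operator $\dolbeault_\rho$.

Let $dx$ be a non-zero holomorphic $1$-form on $X$. An element $y\in\kK^\rho$ is a parallel section of $E_\rho(\kK)$. We denote by $E_{\rho,y}$ the framed bundle with Dolbeault operator $\dolbeault_\rho+y\,d\bar x$; these are the bundles used in \cite{FM}. We also allow $y$ to be the tautological element over an infinitesimal neighbourhood of $0$ in $\kK^\rho$. Then $E_{\rho,y}$ is a family over that neighbourhood, algebraic by GAGA.

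\begin{lemma}\label{lm cohomology}
Let $V$ be a representation of $K$ on which $\alpha$ acts by zero, and let $y$ be nilpotent or infinitesimal as above. Then $R\Gamma(X,E_{\rho,y}(V))$ is represented by the complex $y:V^\rho\to V^\rho$, with scalars extended in the infinitesimal case.
\end{lemma}

\begin{proof}
The bundle $E_\rho(V)$ is a sum of flat unitary line bundles, so its harmonic forms are $V^\rho$ and $V^\rho d\bar x$. Being parallel, $y$ commutes with $\dolbeault_\rho$ and preserves both the harmonic forms and their orthogonal complement. On the complement $\dolbeault_\rho$ is invertible and $y$ is nilpotent, so $\dolbeault_\rho+y\,d\bar x$ is invertible there.
\end{proof}

The next statement is standard for connected groups. We deduce it from the case of vector bundles, following the method of \cite[Section 9]{Si}.

\begin{proposition}\label{pr bundles}
The scheme $\Ff_X(H)$ exists, is smooth and of finite type, and has a separated good quotient $M_X(K)$. The map $\rho\mapsto E_\rho$ is a $K$-equivariant bijection from the unitary pairs to the points with closed orbit.
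\end{proposition}

\begin{proof}
Decompose a faithful unitary representation of $H$ into eigenspaces $V_j$ of $\alpha$. Put $H_1=\prod\Un(V_j)$ and $K_1=H_1^\CC$, so that $\alpha$ is central for $H_1$. For $H_1$ the proposition is \cite[Theorem 4.10]{Si} combined with the Narasimhan--Seshadri theorem. Moreover, by \cite{At}, every point of $\Ff_X(H_1)$ has the form $E_{\rho,y}$ with $y$ nilpotent, and its orbit is closed only if $y=0$. By Section \ref{sc semistability}, a $K$-bundle is semistable if and only if the induced $K_1$-bundle is.

Realize the affine variety $K_1/K$ as a closed orbit $K_1v$ spanning a representation $V$. Then $\alpha$ acts on $V$ by zero. A framed reduction to $K$ of a framed semistable $K_1$-bundle $E$ is a section of $E(K_1v)\subset E(V)$ with value $v$ at $x_0$. Since $E(V)$ is semistable of degree $0$, evaluation at $x_0$ is injective on its sections. By Nakayama's lemma, evaluation embeds the linear scheme of sections of $E(V)$ as a closed subscheme of $\Ff_X(H_1)\times V$. Taking the value $v$ and lying in $E(K_1v)$ are closed conditions. Thus $\Ff_X(H)$ is a closed subscheme of $\Ff_X(H_1)$. It is affine over $M_X(K_1)$, so it has a separated good quotient. It is smooth because bundles on a curve are unobstructed.

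By Lemma \ref{lm cohomology}, $E_{\rho,y}$ lies in $\Ff_X(H)$ exactly when $\rho$ fixes $v$ and $yv=0$, that is, when $\rho\in K^2$ and $y\in\kK$. If $y\neq0$, the Jacobson--Morozov theorem gives a cocharacter of $K_\rho$ contracting $y$ to $0$, and the $K$-orbit is not closed. If $y=0$, the $K_1$-orbit is closed and isomorphic to $K_1\cdot\rho$. The orbit $K\cdot\rho$ is closed in it, because $\rho$ generates a subgroup with reductive Zariski closure \cite{Ri}.
\end{proof}

\subsection{Seminormality}\label{sc seminormal}

A reduced ring is \emph{seminormal} if, whenever $p^3=q^2$, it contains an element $f$ with $f^2=p$ and $f^3=q$. For schemes of finite type over $\CC$ this is an \'etale local property. It is equivalent to asking that every finite bijective morphism from a reduced scheme be an isomorphism \cite{Sw,GT}.

By Artin approximation \cite[Corollary 2.6]{Ar}, points of such schemes with isomorphic complete local rings have a common \'etale neighbourhood. Hence being reduced, Cohen--Macaulay or seminormal at a point depends only on the complete local ring.

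\section{A Chevalley theorem for commuting pairs}\label{sc Chevalley}

Let $(\gG,K)$ be a symmetric pair. Let $\Cc(\gG)$ be the scheme-theoretic zero fibre of the bracket $\kK\times\mM\to\mM$, and put
\[
R(\gG,K)=\CC[\Cc(\gG)]^K,\qquad S=\CC[\mM]^K.
\]

\subsection{The Koszul complex}

For a smooth affine $K$-variety $Y$, consider the complex
\[
\Aa_K(Y)=\big(\CC[\kK]\otimes\Omega^\bullet(Y)\big)^K,
\]
whose differential is contraction with the vector field generated by the variable $y\in\kK$. This differential is linear over $\CC[Y]^K$. Write $\Aa=\Aa_K(\mM)$, and let $\Hh=\bigoplus_i\Hh_i$ be its homology. Since $\Aa$ is the invariant part of the Koszul complex of $[y,z]$, we have $\Hh_0=R(\gG,K)$.

We grade everything by \emph{weight}. Linear functions on $\mM$ and their differentials have weight $1$, and $\CC[\kK]$ has weight $0$. The differential preserves the weight.

For a Cartan subalgebra $\cC$ set $D_\cC=\CC[\tT]\otimes\Omega^\bullet(\aA)$, and define graded $S$-modules
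\[
D_k=\Big(\prod_{\dim\aA=k}D_\cC\Big)^K,\qquad D'_k=\Big(\prod_{\dim\aA=k}\pi_\cC D_\cC\Big)^K .
\]
These are the finite direct sums of the $D_\cC^{W_\cC}$ and of the $(\pi_\cC D_\cC)^{W_\cC}$ over the conjugacy classes with $\dim\aA=k$. The vector field $[y,z]$ vanishes on each $\tT\times\aA$, so pull-back defines $S$-linear maps $r_k:\Hh\to D_k$. Put
\[
F_k=\bigcap_{j>k}\ker r_j\qquad(k\geq-1).
\]
This is a finite increasing filtration which ends with $\Hh$.

Let $\omega\in F_k$ and $\dim\aA=k$. For each non-compact imaginary root $\beta$, the class $\omega$ pulls back to zero on $\tT_\beta\times\aA_\beta$, hence on $\tT_\beta\times\aA$. So its image in $D_\cC$ is divisible by $\beta$. The factors of $\pi_\cC$ are pairwise non-proportional, and therefore $r_k(F_k)\subset D'_k$.

\begin{theorem}\label{tm Koszul}
For every symmetric pair one has $F_{-1}=0$ and $r_k(F_k)=D'_k$ for all $k\geq0$. In particular,
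\[
F_k/F_{k-1}\cong\bigoplus_{[\cC],\ \dim\aA=k}\big(\pi_\cC\,\CC[\tT]\otimes\Omega^\bullet(\aA)\big)^{W_\cC}.
\]
\end{theorem}

The proof needs three lemmas. In the first two we assume:
\begin{equation}\label{eq adjoint}
\text{$\gG$ is semisimple and $K$ is a connected subgroup of $\Aut(\gG)$.}
\end{equation}

\subsection{Weight zero}

Here we use push-forward from a flag variety, an operation familiar from the Hall product of \cite{KS}.

\begin{lemma}\label{lm weight zero}
Under \eqref{eq adjoint}, Theorem \ref{tm Koszul} holds in weight $0$.
\end{lemma}

\begin{proof}
The weight $0$ part of $\Hh$ is $\CC[\kK]^K$. It injects into $\CC[\tT]$ when $\cC$ is maximally compact, so $F_{-1}$ vanishes in weight $0$.

Now fix any $\cC$ and $f\in(\pi_\cC\CC[\tT])^{W_\cC}$. We must find $\wt f\in\CC[\kK]^K$ which restricts to $f$ on $\tT$, and which vanishes on $\tT'$ whenever $\cC'=\tT'\oplus\aA'$ is not conjugate to $\cC$ and $\dim\tT'\leq\dim\tT$.

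Choose a cocharacter $\lambda$ of $T$ whose centralizer in $\gG$ is $\lL=\gG^{\tT}$. Let $\qQ=\lL\oplus\uU$ be the sum of its non-negative weight spaces, a $\theta$-stable parabolic subalgebra. The $K$-conjugates of $\qQ$ form a flag variety $\Bb$ of $K$. Let $\Vv$ be the equivariant bundle on $\Bb$ with fibre $\mM/(\mM\cap\qQ')$ at $\qQ'$.

The roots occurring in $\gG/\qQ$ are one from each pair $\pm\beta$ of imaginary roots, together with some pairs $\{\beta,\theta\beta\}$ of complex roots. In particular $\qQ$ is an isolated fixed point of $T$. A pair of complex roots contributes one line to $\kK$ and one line to $\mM$, with the same $T$-weight. Hence, as rational functions of $y\in\tT$,
\begin{equation}\label{eq ratio}
\frac{\det\big(y\mid\mM/(\mM\cap\qQ)\big)}{\det\big(y\mid\kK/(\kK\cap\qQ)\big)}=\frac{\pi_\cC}{\kappa},
\end{equation}
where $\kappa$ is, up to sign, a product of compact imaginary roots. Put $g=\kappa f/\pi_\cC\in\CC[\tT]$. As $\tT$ is central in $\kK^\tT$, the polynomial $g$ extends to an element
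\[
\wt g\in\CC[\kK^\tT]^{Z_K(T)}=H^*_K(\Bb,\CC).
\]
Writing $\eu$ for the equivariant Euler class, define
\[
\wt f=\int_\Bb\wt g\cdot\eu(\Vv)\ \in\ H^*_K(\mathrm{pt},\CC)=\CC[\kK]^K.
\]

Let $\cC'$ satisfy $\dim\tT'\leq\dim\tT$. By the localization formula \cite{AB2},
\begin{equation}\label{eq localization}
\wt f|_{\tT'}=\sum_Z\int_Z\frac{\wt g\cdot\eu(\Vv)}{\eu(N_{Z/\Bb})},
\end{equation}
where $Z$ runs over the components of $\Bb^{T'}$. Choose $y'\in\tT'$ and $z'\in\aA'$ with $y'+z'$ regular. Then $z'$ defines a $T'$-invariant section of $\Vv$. If this section has no zero on $Z$, the $T'$-equivariant Euler class of $\Vv|_Z$ vanishes and $Z$ contributes nothing.

Suppose that the section vanishes at $\qQ'\in Z$. Then $\qQ'$ contains $\tT'$ and $z'$. It thus contains the regular semisimple element $y'+z'$, and so all of $\cC'$. We claim that $(\qQ',\cC')$ is $K$-conjugate to $(\qQ,\cC)$.

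We may assume that $\qQ'=\qQ$. The Levi subalgebra of $\qQ$ containing $\cC'$ is $\theta$-stable. It is carried to $\lL$ by $\exp(\ad u)$ for a unique $u\in\uU$, and uniqueness forces $\theta u=u$. So we may also assume that $\cC'\subset\lL$. Since $\tT$ is central in $\lL$, this gives $\tT\subset\tT'$, and therefore $\tT=\tT'$. Now $\aA$ and $\aA'$ are both maximal abelian in $\lL\cap\mM$ and consist of semisimple elements. They are conjugate under $Z_K(T)$, which preserves $\qQ$. This proves the claim.

Consequently $\wt f|_{\tT'}=0$ if $\cC'$ is not conjugate to $\cC$. For $\cC'=\cC$, only the isolated fixed points $w\qQ$, with $w\in W_\cC$, contribute to \eqref{eq localization}. By \eqref{eq ratio} the contribution of $\qQ$ is $f$, so by equivariance that of $w\qQ$ is $wf=f$. It remains to divide $\wt f$ by the number of these points.
\end{proof}

\subsection{The nilpotent cone}

Let $U$ be the complement of the vertex in $\Spec S$. We regard $S$-modules as quasi-coherent sheaves on $\Spec S$.

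\begin{lemma}\label{lm vanishing}
Under \eqref{eq adjoint}, the restriction $\Aa\to R\Gamma(U,\Aa)$ is a quasi-isomorphism in every positive weight.
\end{lemma}

\begin{proof}
Fixing the sum of the degree in $y$ and the degree of the form splits $\CC[\kK]\otimes\Omega^\bullet_\mM$ into bounded complexes of vector bundles of finite rank on $\mM$. Let $\Kk$ be one of them. The preimage of $U$ in $\mM$ is $\mM\setminus\Nn$, so we must show that $R\Gamma_\Nn(\mM,\Kk)^K$ is acyclic in positive weights. As $\Nn$ has finitely many orbits, each stable under scaling, it suffices to do this for the cohomology with supports in one orbit $O=Ke$.

Let $N$ be the normal bundle of $O$. The only non-zero local cohomology sheaf of $\Oo_\mM$ along $O$ is in degree $\rk N$. It has an exhaustive equivariant filtration with quotients $\det N\otimes\Sym^jN$, for $j\geq0$. We are thus reduced to the complexes $\Kk|_O\otimes\det N\otimes\Sym^jN$ on $O$, and then to their cohomology sheaves, which are homogeneous vector bundles.

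The fibre of $\CC[\kK]\otimes\Omega^\bullet_\mM$ at $e$ is the Koszul complex of the linear map $\kK\to\mM$, $y\mapsto[y,e]$. This map has kernel $\kK^e$ and cokernel $N_e$, so the homology of the fibre is $\CC[\kK^e]\otimes\Lambda^\bullet N_e^*$. Hence it is enough to consider homogeneous bundles $\Vv$ with fibre
\[
V=\Sym^l(\kK^e)^*\otimes\Lambda^iN_e^*\otimes\det N_e\otimes\Sym^jN_e
\cong\Sym^l(\kK^e)^*\otimes\Lambda^{\rk N-i}N_e\otimes\Sym^jN_e .
\]

Let $t\in\CC^*$ act on $\mM$ by $t^{-2}$ and trivially on $\kK$. It then multiplies an element of weight $n$ by $t^{2n}$. Let $\lambda$ be the cocharacter of $K$ given by an $\mathfrak{sl}_2$-triple through $e$, with $\lambda=1$ if $e=0$. Then $\gamma(t)=(\lambda(t),t)$ lies in the stabilizer $\Gamma$ of $e$ in $K\times\CC^*$. By the representation theory of $\mathfrak{sl}_2$, the $\lambda$-weights are $\geq0$ on $\gG^e$ and $\leq0$ on $\gG/[\gG,e]$. So the $\gamma$-weights are $\geq0$ on $\kK^e$ and $<0$ on $N_e$. It follows that they are $\leq0$ on $V$. They are also $\leq0$ on $\nN^*$, where $\nN\subset\kK^e$ is the Lie algebra of the unipotent radical of $\Gamma$.

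Let $\chi:\Gamma\to\CC^*$ be the second projection. By Shapiro's lemma, the weight $n$ part of $H^q(O,\Vv)^K$ is the rational group cohomology
\[
H^q(\Gamma,V\otimes\chi^{-2n})=H^q(\nN,V\otimes\chi^{-2n})^{\Gamma}.
\]
This is a subquotient of the space of $\gamma$-invariants in $\Lambda^q\nN^*\otimes V\otimes\chi^{-2n}$. All $\gamma$-weights on this tensor product are $\leq-2n$, so there are no invariants when $n>0$.
\end{proof}

\subsection{Slices and induction}

\begin{lemma}\label{lm slice}
Let $s\in\mM$ be semisimple, with image $\bar s\in\Spec S$. If Theorem \ref{tm Koszul} holds for $(\gG^s,K_s)$, then it holds for $(\gG,K)$ after localization at $\bar s$.
\end{lemma}

\begin{proof}
We mark the objects attached to $(\gG^s,K_s)$ with a superscript $s$. Since $\mM=[\kK,s]\oplus\mM^s$, Luna's slice theorem \cite{Lu} gives a saturated affine open neighbourhood $Y$ of $s$ in $\mM^s$ such that $Y\git K_s\to\mM\git K$ is \'etale and
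\[
K\times^{K_s}Y\cong\mM\times_{\mM\git K}Y\git K_s .
\]
In particular $S$ and $S^s$ have the same completion $\wh S$ at the image of $s$. Differential forms commute with \'etale base change, so
\[
\Aa_K(K\times^{K_s}Y)=\Aa\otimes_S\CC[Y]^{K_s},\qquad \Aa_{K_s}(Y)=\Aa^s\otimes_{S^s}\CC[Y]^{K_s}.
\]

Choose a $K_s$-stable decomposition $\kK=\kK'\oplus\kK^s$. Along $Y$, the tangent bundle of $K\times^{K_s}Y$ is $\kK'\oplus TY$. The vector field generated by $y'+y''$ has value $(y',[y'',z])$ at $z\in Y$. Therefore
\[
\Aa_K(K\times^{K_s}Y)=\Big(\big(\CC[\kK']\otimes\Lambda^\bullet(\kK')^*\big)\otimes\big(\CC[\kK^s]\otimes\Omega^\bullet(Y)\big)\Big)^{K_s},
\]
where the first factor is the Koszul resolution of $\CC$. Hence pull-back to $\kK^s\times\mM^s$ induces an isomorphism $\Hh\otimes_S\wh S\cong\Hh^s\otimes_{S^s}\wh S$.

Next we compare the targets. Each $\aA$ is finite over $\Spec S$, and its points above $\bar s$ are those of $\aA\cap Ks$. So
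\[
D_\cC\otimes_S\wh S=\bigoplus_{s'\in\aA\cap Ks}\CC[\tT]\otimes\wh\Omega^\bullet_{\aA,s'}.
\]
Thus $D_k\otimes_S\wh S$ consists of $K$-invariant families indexed by the pairs $(\cC,s')$ with $s'\in\aA\cap Ks$. These are the same as $K_s$-invariant families indexed by the Cartan subalgebras containing $s$, which are the Cartan subalgebras of $\gG^s$. We obtain $D_k\otimes_S\wh S\cong D^s_k\otimes_{S^s}\wh S$, compatibly with $r_k$.

If $s\in\aA$, every imaginary root vanishes on $s$. So $\pi_\cC$ is the same for $\gG$ and for $\gG^s$, and the submodules $D'_k$ correspond as well. The lemma follows because $\wh S$ is faithfully flat over the local ring at $\bar s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm Koszul}]
We use induction on $\dim\gG$. The statement for $K$ follows from the one for $K^\circ$ by taking invariants under $K/K^\circ$, so let $K$ be connected. If $\zZ$ is the centre of $\gG$, all our objects are obtained from those for $[\gG,\gG]$ by tensoring with $\CC[\zZ\cap\kK]\otimes\Omega^\bullet(\zZ\cap\mM)$ and shifting $k$. We may therefore assume \eqref{eq adjoint}. Weight $0$ is then covered by Lemma \ref{lm weight zero}.

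Every point of $U$ is the image of a semisimple element $s\neq0$, and $\dim\gG^s<\dim\gG$. By induction and Lemma \ref{lm slice},
\begin{equation}\label{eq on U}
F_{-1}|_U=0,\qquad (F_k/F_{k-1})|_U\cong D'_k|_U.
\end{equation}
In the rest of the proof, all equalities of modules and of cohomology groups refer to their parts of positive weight.

Let $z_1,\dots,z_k$ be coordinates on $\aA$. The local cohomology of $\Omega^\bullet_\aA$ at the origin is spanned by the classes $z_1^{-m_1}\cdots z_k^{-m_k}\,dz_{i_1}\wedge\dots\wedge dz_{i_p}$ with all $m_i\geq1$. These have weight $\leq0$. The preimage of $U$ in $\aA$ is $\aA\setminus\{0\}$. Tensoring with $\CC[\tT]$ or $\pi_\cC\CC[\tT]$ and taking $W_\cC$-invariants, we get
\begin{equation}\label{eq Bott}
H^0(U,D)=D,\qquad H^q(U,D)=0\quad(q>0),
\end{equation}
both for $D=D_k$ and for $D=D_k'$.

By \eqref{eq on U}, \eqref{eq Bott} and induction on $k$, we have $H^q(U,F_k)=0$ for $q>0$, and the map
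\begin{equation}\label{eq onto}
r_k:H^0(U,F_k)\lra H^0(U,D'_k)=D'_k
\end{equation}
is surjective. In particular $\Hh$ has no higher cohomology on $U$. The hypercohomology spectral sequence then shows that the homology of $R\Gamma(U,\Aa)$ is $H^0(U,\Hh)$. By Lemma \ref{lm vanishing}, it follows that $\Hh=H^0(U,\Hh)$.

Finally, $F_k$ is the kernel of $\Hh\to\bigoplus_{j>k}D_j$. By \eqref{eq Bott} and left exactness, $F_k=H^0(U,F_k)$. So $F_{-1}=0$ by \eqref{eq on U}, and $r_k(F_k)=D'_k$ by \eqref{eq onto}.
\end{proof}

\subsection{The ring of invariants}

\begin{corollary}\label{co Chevalley}
Let $(\gG,K)$ be a symmetric pair.
\begin{enumerate}
\item Restriction identifies $R(\gG,K)$ with the ring of $K$-invariant families $(f_\cC)$ of polynomials $f_\cC\in\CC[\cC]$ such that
\[
f_\cC|_{\ker\beta}=f_{\cC_\beta}|_{\ker\beta}
\]
for every $\cC$ and every non-compact imaginary root $\beta$.
\item The ring $R(\gG,K)$ is reduced, seminormal and Cohen--Macaulay of pure dimension $\rk\gG$.
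\item Every point of $\Spec R(\gG,K)$ is the image of a point of some $\tT\times\aA$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Theorem \ref{tm Koszul} to forms of degree $0$, and write $R=R(\gG,K)$. Restriction is injective, so $R$ is reduced. Its image clearly satisfies the matching condition.

Conversely, let $(f_\cC)$ be a matching invariant family which vanishes for $\dim\aA>k$. Then $\pi_\cC$ divides $f_\cC$ when $\dim\aA=k$. After subtracting an element of $F_k$, the family vanishes for $\dim\aA\geq k$. Descending induction on $k$ proves (1).

Suppose that $p,q\in R$ satisfy $p^3=q^2$. Each $\CC[\cC]$ is normal, so it contains a unique $f_\cC$ with $f_\cC^2=p|_\cC$ and $f_\cC^3=q|_\cC$. The value of $f_\cC$ at a point is determined by the values of $p$ and $q$. The family $(f_\cC)$ is therefore invariant and matching, and $R$ is seminormal by (1).

Assume now that $K$ is connected. Let $I\subset\CC[\gG]$ be the ring of invariants of the adjoint group, a polynomial ring in $\rk\gG$ variables. It maps to $R$ by $p\mapsto p(y+z)$. By Chevalley's theorem each $\CC[\cC]$ is a finite free $I$-module. So is $(\pi_\cC\CC[\cC])^{W_\cC}$, being a graded direct summand of $\pi_\cC\CC[\cC]$. By Theorem \ref{tm Koszul}, $R$ is an iterated extension of these modules. It is thus finite and free over $I$, hence Cohen--Macaulay of pure dimension $\rk\gG$. These properties pass to the invariants of the finite group $K/K^\circ$, which proves (2) in general.

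Finally, $R\to\prod_{[\cC]}\CC[\cC]$ is finite and injective, and this gives (3).
\end{proof}

\begin{remark}
For a complex group one has $\gG=\kK\oplus\kK$. There is a single class of Cartan subalgebras, and there are no imaginary roots. Theorem \ref{tm Koszul} then reads $\Hh\cong(\CC[\tT]\otimes\Omega^\bullet(\tT))^W$. This is the derived Harish-Chandra isomorphism conjectured in \cite{BFPRW}; compare \cite{LNY}.
\end{remark}

\section{$G$-Higgs bundles over elliptic curves}\label{sc Higgs}

We return to a real reductive group $G$ and its symmetric pair $(\gG,K)$.

\subsection{Stability and the underlying bundle}\label{sc stability}

For connected semisimple real forms, the following proposition and the resulting description of $\Ff_X(G)$ are in \cite[Section 3]{FGN3}.

\begin{proposition}\label{pr stability}
A $G$-Higgs bundle $(E,\Phi)$ on $X$ is semistable if and only if $E$ is semistable.
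\end{proposition}

\begin{proof}
Semistability of $E$ clearly implies that of $(E,\Phi)$. Conversely, let $(\mu,\sigma)$ be the Harder--Narasimhan type and reduction of $E$, and put $s=\alpha-\mu$. Then $P_s=P_{-\mu}$, and $E_\sigma(\mM_s^-)$ is the term of the Harder--Narasimhan filtration of $E(\mM)$ with slopes $\geq0$. It contains every global section. If $(E,\Phi)$ is semistable, \eqref{eq semistable} gives
\[
0\leq\deg(E)(\sigma,s)-\langle\alpha,s\rangle=\langle\mu-\alpha,s\rangle=-\langle s,s\rangle .
\]
Hence $\mu=\alpha$.
\end{proof}

It follows that $\Ff_X(G)$ is the linear scheme over $\Ff_X(H)$ which represents the sections of $E(\mM)$. It is affine and of finite type over $\Ff_X(H)$. So the good quotient $\Mm_X(G)$ exists, and it is affine and of finite type over $M_X(K)$.

\subsection{The local structure}

\begin{proposition}\label{pr local}
Let $\rho$ be a unitary pair and let $\wh\Oo$ be the completion of $\CC[\kK^\rho]^{K_\rho}$ at the origin. Then $\wh\Oo$ is isomorphic to the complete local ring of $M_X(K)$ at $[E_\rho]$, and there is an isomorphism over $\Spec\wh\Oo$
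\[
\Mm_X(G)\times_{M_X(K)}\Spec\wh\Oo\;\cong\;\Spec\Big(R(\gG^\rho,K_\rho)\otimes_{\CC[\kK^\rho]^{K_\rho}}\wh\Oo\Big).
\]
For $z\in\mM^\rho$, it takes the class of $(E_\rho,z)$ to the class of $(0,z)$.
\end{proposition}

\begin{proof}
Let $Y_n$ be the $n$-th infinitesimal neighbourhood of $0$ in $\kK^\rho$. The families $E_{\rho,y}$ give compatible $K$-equivariant morphisms
\[
\phi_n:K\times^{K_\rho}Y_n\lra\Ff_X(H).
\]
By Proposition \ref{pr bundles}, $\phi_0$ is an isomorphism onto the closed orbit of $E_\rho$. The map induced by $\phi_1$ on normal spaces is the Kodaira--Spencer map
\[
\kK^\rho\lra H^1(X,E_\rho(\kK)),\qquad y\longmapsto[y\,d\bar x],
\]
which is an isomorphism. As $\Ff_X(H)$ is smooth, $\phi_n$ is an isomorphism onto the $n$-th infinitesimal neighbourhood of the orbit.

By Lemma \ref{lm cohomology} and base change, the Higgs fields on $E_{\rho,y}$ over any $Y_n$-scheme are the points $z$ of $\mM^\rho$ with $[y,z]=0$. That is,
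\begin{equation}\label{eq truncated}
\Ff_X(G)\times_{\Ff_X(H)}Y_n\;\cong\;\Cc(\gG^\rho)\times_{\kK^\rho}Y_n .
\end{equation}
These isomorphisms are compatible with each other, with $K_\rho$, and with scaling the Higgs field.

To pass to the quotients we recall a standard fact. Let a reductive group $L$ act on an affine scheme of finite type, let $J$ be the ideal of a closed orbit, and let $M$ be a finitely generated equivariant module. Then $\varprojlim(M/J^nM)^L$ is the $J^L$-adic completion of $M^L$. Indeed, $\bigoplus(J^nM)^L$ is a finite module over the finitely generated algebra $\bigoplus(J^n)^L$, so the submodules $(J^nM)^L$ define the $J^L$-adic topology.

The functions of a fixed weight on $\Ff_X(G)$ form an equivariant coherent sheaf on $\Ff_X(H)$. Likewise, those on $\Cc(\gG^\rho)$ form one on $\kK^\rho$. Apply the fact just recalled to the first sheaf on a saturated affine neighbourhood of $E_\rho$, and to the second at the origin. By \eqref{eq truncated}, the completed modules of invariants are isomorphic, compatibly with products. Weight $0$ gives the first assertion, and the direct sum over all weights gives the second. The last one is \eqref{eq truncated} for $n=0$.
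\end{proof}

\begin{corollary}\label{co points}
The points of $\Mm_X(G)$ correspond bijectively to the $K$-conjugacy classes of pairs $(\rho,z)$, where $\rho$ is a unitary pair and $z\in\mM^\rho$ is semisimple. The complete local ring at $[\rho,z]$ is isomorphic to that of $\Spec R(\gG^\rho,K_\rho)$ at the class of $(0,z)$.
\end{corollary}

\begin{proof}
By Proposition \ref{pr bundles}, the points of $M_X(K)$ are the conjugacy classes of unitary pairs. By Proposition \ref{pr local}, the points above $[E_\rho]$ are the points of $\Spec R(\gG^\rho,K_\rho)$ above the origin of $\kK^\rho\git K_\rho$, and they have the same complete local rings. Corollary \ref{co Chevalley}(3) represents such a point by a pair $(y,z)$ of semisimple elements. Since $y$ lies above the origin, $y=0$. Two pairs $(0,z)$ and $(0,z')$ give the same point exactly when $z$ and $z'$ are $K_\rho$-conjugate, because their orbits are closed.
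\end{proof}

\subsection{The moduli space}\label{sc moduli}

Let $\rho=(a,b)$ be a unitary pair and let $\cC=\tT\oplus\aA$ be a Cartan subalgebra of $\gG^\rho$. Let $T_c$ be the maximal compact subgroup of the torus $T\subset K_\rho$, and let $\Lambda_T$ be its cocharacter lattice. The set of unitary pairs
\[
A=\{(at_1,bt_2)\,:\,t_1,t_2\in T_c\}
\]
is a torsor under the abelian variety $\Hom(\pi_1(X),T_c)=\Pic^0(X)\otimes_\ZZ\Lambda_T$. The centralizer of $\tT$ in $\gG^{\rho'}$ does not depend on $\rho'\in A$. So $\cC$ is a Cartan subalgebra of every $\gG^{\rho'}$. We call $\delta=(A,\cC)$ a \emph{Cartan datum} and set
\[
\Xi_\delta=A\times\aA,\qquad W_\delta=N_K(\delta)/T,
\]
where $N_K(\delta)$ is the stabilizer of $\delta$ under conjugation. The group $W_\delta$ acts on $A$ by affine automorphisms and on $\aA$ linearly. Let $\Upsilon$ be the set of $K$-conjugacy classes of Cartan data.

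The structure group of $E_\rho$ reduces to $Z_K(\cC)$, in which $T$ is central. We may therefore twist $E_\rho$ by the Poincar\'e family of $T$-bundles, and take $z\in\aA$ as Higgs field. This family defines a $W_\delta$-invariant morphism
\[
\nu_\delta:\Xi_\delta\lra\Mm_X(G),\qquad(\rho',z)\longmapsto[\rho',z].
\]

\begin{lemma}\label{lm data}
The group $W_\delta$ is finite and the morphism $\nu_\delta$ is finite. Moreover $\gG^{\rho',z}=\cC$ for all $(\rho',z)$ in a dense open subset of $\Xi_\delta$.
\end{lemma}

\begin{proof}
The elements of $A$ are exactly the unitary pairs in $aT\times bT$, so $N_K(\delta)$ is an algebraic group. An element $u$ of its Lie algebra normalizes $\cC$, and both $\Ad(a)u-u$ and $\Ad(b)u-u$ lie in $\tT$. As $a$ and $b$ act semisimply and fix $\tT$, we get $u\in\kK^\rho$. A Cartan subalgebra is its own normalizer, so $u\in\tT$. Hence $W_\delta$ is finite.

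The composite of $\nu_\delta$ with the Hitchin map $\Mm_X(G)\to\mM\git K$ is proper, because $A$ is projective and $\aA$ is finite over $\mM\git K$. Since $\Mm_X(G)$ is separated, $\nu_\delta$ is proper. On a fibre of $\nu_\delta$, the element $z$ takes finitely many values, and the eigenvalues of $at_1$ and $bt_2$ in a faithful representation are fixed. Looking at each weight space of $T$, we see that $t_1$ and $t_2$ also take finitely many values. So $\nu_\delta$ is finite.

Finally, $a$, $b$, $T$ and $\aA$ act on $\gG$ by commuting semisimple operators. The trivial joint eigenspace is $\cC$. Any other joint eigenspace lies in $\gG^{\rho',z}$ only for $(\rho',z)$ in a proper closed subset of $\Xi_\delta$.
\end{proof}

Put
\[
\wt\Mm=\coprod_{\delta\in\Upsilon}\Xi_\delta/W_\delta .
\]
Its points are the $K$-conjugacy classes of triples $(\rho,\cC,z)$, where $\cC$ is a Cartan subalgebra of $\gG^\rho$ and $z\in\aA$. The $\nu_\delta$ combine into a morphism $\nu:\wt\Mm\to\Mm_X(G)$, which forgets $\cC$. Let $\sim$ be the equivalence relation generated by
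\begin{equation}\label{eq gluing}
[\rho,\cC,z]\sim[\rho,\cC_\beta,z],
\end{equation}
where $\beta$ is a non-compact imaginary root of $(\gG^\rho,\cC)$ and $z\in\aA$. Geometrically, $\rho$ and $\cC_\beta$ determine a datum $(A_\beta,\cC_\beta)$, and \eqref{eq gluing} glues $A\times\aA$ to $A_\beta\times\aA_\beta$ along their common divisor $A_\beta\times\aA$.

We give $\wt\Mm/\!\sim$ the quotient of the Zariski topology, and the sheaf of those functions whose pull-back to $\wt\Mm$ is regular.

\begin{theorem}\label{tm main}
Let $X$ be an elliptic curve and let $G$ be a real reductive group.
\begin{enumerate}
\item The scheme $\Mm_X(G)$ is reduced, Cohen--Macaulay and seminormal. Its dimension at $[\rho,z]$ is $\rk\gG^\rho$.
\item The set $\Upsilon$ is finite, and $\nu:\wt\Mm\to\Mm_X(G)$ is the normalization. In particular $\Upsilon$ indexes the irreducible components of $\Mm_X(G)$.
\item The morphism $\nu$ induces an isomorphism
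\[
\Big(\coprod_{\delta\in\Upsilon}\Xi_\delta/W_\delta\Big)\Big/\sim\ \ \cong\ \Mm_X(G).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Corollaries \ref{co points} and \ref{co Chevalley}(2), in view of Section \ref{sc seminormal}.

The Cartan subalgebras of $\gG^\rho$ which contain $z$ are the Cartan subalgebras of $\gG^{\rho,z}$. By Corollary \ref{co points} we therefore have
\begin{equation}\label{eq fibre}
\nu^{-1}[\rho,z]=\{\text{Cartan subalgebras of }\gG^{\rho,z}\}/K_{\rho,z}.
\end{equation}
In particular $\nu$ is surjective.

By Lemma \ref{lm data}, the image of $\nu_\delta$ is closed and irreducible of dimension $\dim\cC=\rk\gG^\rho$. By (1) it is an irreducible component. By Lemma \ref{lm data} and \eqref{eq fibre}, a general point of this component has exactly one preimage in $\wt\Mm$. Hence different elements of $\Upsilon$ give different components, and $\Upsilon$ is finite. Thus $\nu$ is a finite birational morphism from a normal scheme onto a reduced one. This proves (2).

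Apply Lemma \ref{lm Cartan} to the symmetric pair $(\gG^{\rho,z},K_{\rho,z})$. A Cayley transform in $\gG^{\rho,z}$ is also one in $\gG^\rho$, so every element of \eqref{eq fibre} is equivalent to the maximally compact one. The fibres of $\nu$ are therefore precisely the classes of $\sim$. As $\nu$ is closed and surjective, $\Mm_X(G)$ has the quotient topology.

It remains to compare the sheaves. Let $\Oo'\subset\nu_*\Oo_{\wt\Mm}$ be the sheaf of functions that are constant on the fibres. It is the equalizer of the two pull-backs to $(\wt\Mm\times_{\Mm_X(G)}\wt\Mm)_{\rm red}$, so it is a coherent sheaf of reduced algebras. The morphism $\wt\Mm\to\Spec\Oo'$ is surjective and constant on the fibres of $\nu$. Hence $\Spec\Oo'\to\Mm_X(G)$ is finite and bijective. By seminormality it is an isomorphism, which proves (3).
\end{proof}

Call a datum $(A,\cC)$ \emph{maximally compact} if $\cC$ is maximally compact in $\gG^\rho$. This does not depend on $\rho\in A$.

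\begin{corollary}
Each connected component of $\Mm_X(G)$ is equidimensional, and contains exactly one irreducible component whose datum $\delta$ is maximally compact. The connected component is normal if and only if it is irreducible, and in that case it is isomorphic to $\Xi_\delta/W_\delta$.
\end{corollary}

\begin{proof}
A connected Cohen--Macaulay scheme of finite type is equidimensional. The assignment $(A,\cC)\mapsto(A,\tT)$ is a bijection from the maximally compact data for $G$ to the data for $H$. For $H$ the relation $\sim$ is trivial, so the classes of these data index the connected components of $M_X(K)$. Scaling the Higgs field to zero shows that $\Mm_X(G)\to M_X(K)$ is bijective on connected components.

A Cayley transform changes $\dim\aA$, so \eqref{eq gluing} always joins different irreducible components. Hence $\sim$ is trivial over an irreducible connected component. Conversely, a connected normal scheme is irreducible.
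\end{proof}

\begin{remark}
For a complex group there are no Cayley transforms, and $\Mm_X(G)=\wt\Mm$. Thus the normalizations found in \cite{Th,FGN2} are the moduli schemes themselves, as one can also deduce from \cite{LNY}.
\end{remark}

\begin{remark}
Let $G=\Un(rp,rq)$ and $\alpha=\frac dr\,\mathrm{Id}$, with $d$ and $r$ coprime. A unitary pair gives two vector bundles, which are sums of $p$ and of $q$ stable bundles of rank $r$ and degree $d$. A class of Cartan data is determined by the number $k=\dim\aA$ of summands that they have in common at a general point of $A$. So $\Mm_X(G)$ is a reduced Cohen--Macaulay scheme of dimension $p+q$, with normalization
\[
\coprod_{k=0}^{\min(p,q)}\Sym^k(X\times\CC)\times\Sym^{p-k}X\times\Sym^{q-k}X .
\]
\end{remark}

\begin{remark}\label{rm SL3}
Let $G=\SL(3,\RR)$, so that $H=\SO(3)$. There are two classes of Cartan subalgebras. One is $\cC_0=\tT_0\oplus\aA_0$, where $\tT_0=\mathfrak{so}(2,\CC)$ has a coordinate $u$ and $\aA_0=\{\mathrm{diag}(v,v,-2v)\}$. Here $W_{\cC_0}$ acts by $u\mapsto\pm u$, and $\pi_{\cC_0}$ is a multiple of $u$. The other is the diagonal subalgebra $\cC_1=\aA_1$, with $W_{\cC_1}=\mathfrak S_3$.

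A commuting pair in $\SO(3)$ either generates a Klein four-group or lies in a circle. The first case gives the topologically non-trivial component, which is $\aA_1\cong\CC^2$. In the second case the maximally compact datum gives $\PP^1\times\aA_0$. It has one Cayley transform at each of the four $2$-torsion points of $\Pic^0(X)$. These give $\aA_1/\mathfrak S_3$ at the origin and $\aA_1/\mathfrak S_2$ at the other three points.

At the trivial Higgs bundle, the complete local ring is the completion of
\[
R=\big\{(f_0,f_1)\in\CC[u^2,v]\times\CC[\aA_1]^{\mathfrak S_3}\ :\ f_0|_{u=0}=f_1(v,v,-2v)\big\}.
\]
The image of $R$ in the first factor is $\CC[v^2,v^3]+u^2\CC[u^2,v]$. So the component with normalization $\PP^1\times\aA_0$ is not normal. By Theorem \ref{tm Koszul}, the Hilbert series of $R$ for the total degree is
\[
\frac1{(1-t^2)(1-t^3)}+\frac{t^2}{(1-t)(1-t^2)}=\frac{1+t^2+t^3+t^4}{(1-t^2)(1-t^3)} .
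\]
The numerator is not palindromic, so $\Mm_X(G)$ is not Gorenstein.

In the space $\Xi_G/W$ of \cite{FGN3}, the fibre over the trivial bundle is obtained from $\aA_1$ by dividing successively by two groups of order $2$, denoted there by $\Gamma_B$ and $W$. At most four points of $\aA_1$ are identified in this way. The corresponding fibre of $\Mm_X(G)$ is $\aA_1/\mathfrak S_3$, where a general orbit has six points. Hence the classifying map $\Xi_G/W\to\Mm_X(G)$ is not injective for this group.
\end{remark}

\begin{remark}
We have not considered the stability parameters of Hermitian groups which are not central in $\gG$; for them Proposition \ref{pr stability} fails. Our argument also concerns invariant functions only, and does not decide whether the representation space $\Ff_X(G)$ is reduced.
\end{remark}

\end{document}
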